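# Generative AI and Organizational Structure When the Firm Chooses Its Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Hou, Chen and Xie (2025) predict how four ways of deploying generative AI (GenAI) change entry-level skill and the span of control. Their firm has two layers, uniformly distributed problems and wages $w+kx^2/2$. We let the firm choose its number of layers and determine which predictions survive. There are three main findings. First, for arbitrary difficulty distributions and wage schedules, worker-level automation raises knowledge in every layer and expert-level augmentation lowers it. With two layers, all four skill predictions hold in this generality. Second, under the original primitives, worker-level augmentation and expert-level automation always deskill if and only if $2w\ge k$. Otherwise both can upskill. Third, we find the exact range of $w/k$ in which the span is U-shaped under each deployment. We also count the peaks of the underlying span curve for every $w/k$; their number grows like $\log_2\log_2(k/w)$.

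## 1. Introduction

Knowledge-intensive firms pass difficult problems upward, often through several grades of expertise. GenAI changes the cost of that traffic. It can replace people or assist them, at the bottom of the hierarchy or above it, and someone must check what it produces.

Xu et al. (2025), henceforth XHCX, study the resulting four deployments in a firm of workers and fully knowledgeable experts. Worker-level automation raises entry-level knowledge, and the other three deployments lower it. In each case the span of control falls and then rises as GenAI improves. XHCX leave multi-tier hierarchies as an open direction.

Our question is: *which of these predictions hold when the firm designs its whole hierarchy?* For the primitives of XHCX we answer it for all four deployments and every value of $\omega=2w/k$ (Table 1).

First, two skill predictions need neither the functional forms nor the two-layer restriction. Worker-level automation weakly raises the knowledge of every layer and weakly reduces the number of layers. Expert-level augmentation does the opposite. The other two predictions hold for arbitrary primitives when there are two layers.

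Second, those other two predictions can be reversed by a middle layer. When GenAI saves that layer's time, the firm staffs it with better-paid people, and consulting them can become more expensive. In any firm with the XHCX primitives that employs a middle layer, worker-level augmentation of low capability strictly *raises* entry-level knowledge. Expert-level automation can do so for every $\omega<1$.

Third, the U-shape has sharp limits. Under worker-level automation it holds for all parameters exactly when $\omega\ge(\sqrt{17}-3)/2$. Under expert-level augmentation it holds on that range and on one further interval. Under the other two deployments it holds exactly when $\omega\ge1$.

Section 2 reviews earlier work and Section 3 solves the benchmark. Sections 4–6 treat the deployments, and Section 7 concludes. Appendix A makes the top layer's knowledge a choice. Appendix B contains the proofs.

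## 2. Literature Review

This paper draws on two streams. The first is the theory of knowledge hierarchies begun by Garicano (2000). Bloom et al. (2014) separate the effects of information and communication costs. Garicano and Rossi-Hansberg (2006) treat multi-layer hierarchies recursively. Caliendo and Rossi-Hansberg (2012) show that a new layer discretely lowers knowledge in the existing ones. Kikuchi et al. (2021) use dynamic programming to relate communication costs to depth.

The closest method is that of Chen and Suen (2019), who use complementarity between adjacent layers to obtain comparative statics with endogenous depth. Our Lemma 1 applies their idea through the lattice argument of Topkis (1978). We claim no novelty for that technique or for the recursive formulation. Monotonicity alone does not determine the shape of the span, and it does not cover deployments that help some layers more than others.

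The second stream concerns AI in organizations. Ide and Talamàs (2025) place AI agents in a competitive economy of hierarchies. Banerjee et al. (2026) and Farach (2026) model flattening through task substitution and cheaper coordination. Our starting point is XHCX, from whom we take the four deployments and the treatment of hallucination and validation.

## 3. Benchmark: Pre-GenAI Organizational Structure

The firm receives a unit flow of problems, ordered by difficulty. We measure knowledge by the share $x\in[0,1]$ of problems that a person can solve. The wage $c(x)$ is continuous and strictly increasing, with $c(0)>0$. This covers any continuous, strictly increasing difficulty distribution $F$ on a compact interval: a wage schedule $W$ gives $c=W\circ F^{-1}$. GenAI coverage is also measured in shares.

Let $M\in\{1,2,\dots,\infty\}$ cap the number of expert layers. An *organization* is a nondecreasing sequence $\mathbf x=(x_0,x_1,\dots)$ in $[0,1]$ with $x_l=1$ for $l\ge M$. Layer $0$ consists of workers. The *depth* is $L=\inf\{l:x_l=1\}$.

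A problem climbs until someone can solve it, and each expert consulted spends time $t_c$. Layer $l\ge1$ therefore employs $t_c(1-x_{l-1})$ experts. At communication cost $\theta$ the firm minimizes

$$K_\theta(\mathbf x)=c(x_0)+\theta E(\mathbf x),\qquad E(\mathbf x)=\sum_{l\ge1}(1-x_{l-1})\,c(x_l).$$

The benchmark has $\theta=t_c$, and we assume that it employs experts.

**Lemma 1.** *For every $\theta>0$ and $r\in[0,1]$, $K_\theta$ has a componentwise greatest minimizer subject to $x_0\ge r$. This minimizer is nondecreasing in $\theta$ and $r$.*

We select this minimizer and write $\mathbf x(\theta)$ for it when $r=0$. The *span of control* is the number of workers divided by the total number of experts. In the benchmark it is

$$S(\theta)=\Big[\theta\sum_{l\ge0}\big(1-x_l(\theta)\big)\Big]^{-1}\in(0,\infty].$$

A function is *U-shaped* if it is quasi-convex, that is, if it never rises and later falls. Either branch may be empty, as the threshold formulas of XHCX also allow. A *peak* is a strict local maximum.

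**Lemma 2.** *Let $M=1$, and let $c$ be continuously differentiable and strictly convex. Then $S$ is U-shaped if and only if $(1-x)c'(x)$ is quasi-concave.*

The *quadratic model* has $c(x)=w+kx^2/2$ and $M=\infty$. It differs from the model of XHCX only in dropping the restriction $M=1$. Put

$$\omega=\frac{2w}{k},\qquad b=\frac{1+\omega}{2},\qquad \theta_0=\frac1b.$$

As in XHCX, $t_c<\theta_0$. Let $\eta$ be the positive root of $\eta^3+5\eta^2+3\eta=5$, and define

$$\omega_1=\frac{\eta(1+\eta)^2}{2}-1\approx0.036,\qquad \omega_2=\frac{7\sqrt7-17}{27}\approx0.056,\qquad \omega_3=\frac{\sqrt{17}-3}{2}\approx0.562.$$

**Proposition 1.** *In the quadratic model:*

*(a) There are thresholds $\theta_0>\theta_1>\dots>\theta_\Lambda=0$ such that the optimal organization is unique and has depth $L$ on $(\theta_L,\theta_{L-1})$. The maximal depth $\Lambda$ is $1$ if $\omega\ge1$ and $2$ if $\omega_1\le\omega<1$. If $\omega<\omega_1$, then $\Lambda\ge3$ and*
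$$-1\le\Lambda-\log_2\log_2(1/\omega)<2.$$

*(b) On $(0,\theta_0)$, $S$ has no peak if $\omega\ge\omega_3$, one peak if $\omega_2<\omega<\omega_3$, and exactly $\Lambda-2$ peaks if $\omega\le\omega_2$.*

*(c) $S$ is U-shaped if and only if $\omega\in[\omega_1,\omega_2]\cup[\omega_3,\infty)$.*

As communication gets cheaper, a new layer can start a new contraction of the span. For $\omega\in[\omega_1,\omega_2]$, the only middle layer arrives while the first contraction is still under way, so the two merge.

Below, $r\in(0,1)$ is GenAI's capability, $h\in(0,1)$ its hallucination rate, and $t_v$ the validation time. The firm adopts GenAI when doing so strictly lowers cost. Statements about a deployment refer to the parameters at which it is adopted. In the quadratic model, a prediction *always holds* if it holds at the given $\omega$ for all values of the other parameters.

## 4. Worker-Level Automation

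GenAI executes the easiest share $r$ of problems. Workers validate its output, which requires $x_0\ge r$, and spend $t_r$ reworking each error. As in XHCX, $t_v,t_r<1<t_v+t_r$. The firm needs $a=1-\sigma r$ workers, where $\sigma=1-t_v-ht_r$. It minimizes $a\,c(x_0)+t_cE(\mathbf x)$, so adoption requires $\sigma>0$.

### 4.1 Impact of GenAI Advancements on Worker Knowledge

**Proposition 2.** *For every $c$ and $M$, worker-level automation weakly raises the knowledge of every layer. It weakly lowers the depth and the headcount of every layer. A rise in $r$ or a fall in $h$ has the same effects.*

### 4.2 Impact of GenAI Advancements on Organizational Structure

**Proposition 3.** *(a) In the setting of Lemma 2, if $(1-x)c'(x)$ is quasi-concave, the span is U-shaped in $r$ and in $h$.*

*(b) In the quadratic model, the span is always U-shaped in $r$ and in $h$ if and only if $\omega\ge\omega_3$.*

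The interval $[\omega_1,\omega_2]$ is absent from part (b). There the validation requirement can remove the middle layer early and separate the two contractions.

## 5. Worker-Level Augmentation

GenAI now drafts solutions to the problems in $(x_0,\rho]$, where $\rho=x_0+r(1-x_0)$. A drafted problem climbs until someone can verify it. Each expert it reaches spends $\kappa=t_v+ht_c$ in place of $t_c$. The firm minimizes

$$c(x_0)+\sum_{l\ge1}T(x_{l-1})\,c(x_l),\qquad T(x)=t_c(1-x)-(t_c-\kappa)(\rho-x)^+. \tag{1}$$

Here $T(x_{l-1})$ is the headcount of layer $l$. For $M=1$ this is the accounting of XHCX. The firm adopts exactly when $\kappa<t_c$.

**Proposition 4.** *(a) Let $M=1$ and $c$ be arbitrary, or take the quadratic model with $\omega\ge1$. The firm chooses $\mathbf x(\theta)$ and has span $S(\theta)$, where $\theta=t_c-r(t_c-\kappa)$. Entry-level knowledge weakly falls on adoption, and again as $r$ rises or $h$ falls.*

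*(b) In the quadratic model, suppose that the benchmark has a middle layer, that is, $\omega<1$ and $t_c<\theta_1$. Entry-level knowledge is strictly higher than in the benchmark whenever*
$$r<\min\Big\{\frac{\omega}{1+\omega},\ 1-\frac{b}{1-x_0(t_c)}\Big\},$$
*and this bound is positive.*

*(c) In the quadratic model, the span is always U-shaped in $r$ and in $h$ if and only if $\omega\ge1$.*

To see the mechanism, let $M=\infty$. Let $\varphi(x)$ be the optimal knowledge of the first expert layer above workers who know $x$. That layer's wage bill is $t_cB(x)$, where

$$B(x)=(1-x)\,c(\varphi(x)).$$

With two layers, fewer referrals mean a smaller bill. With a middle layer and quadratic wages, fewer referrals mean a *larger* bill, because the firm upgrades that layer sharply. Weak augmentation acts on the layer like a fall in referrals. Each escalation then costs more, and the firm hires better workers.

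## 6. Expert-Level GenAI Adoption

### 6.1 Expert-Level Automation

GenAI answers escalated problems up to difficulty $r$, subject to expert validation. The cost is (1) with $\rho=r$, and adoption requires $\kappa<t_c$.

**Proposition 5.** *(a) For $M=1$ and every $c$, entry-level knowledge is $x_0(\kappa)\le x_0(t_c)$. It does not depend on $r$, and the span increases in $r$.*

*(b) For $M=\infty$ and every $c$ for which $B$ is nonincreasing, entry-level knowledge is at most $x_0(t_c)$.*

*(c) In the quadratic model, each of the following always holds if and only if $\omega\ge1$:*

1. *Adoption lowers entry-level knowledge.*
2. *After adoption, entry-level knowledge is independent of $r$.*
3. *The span is U-shaped in $r$ and in $h$.*

### 6.2 Expert-Level Augmentation

Every consultation now takes expected time $\theta=(1-r+h)t_c$. The firm adopts exactly when $h<r$.

**Proposition 6.** *(a) For every $c$ and $M$, expert-level augmentation weakly lowers the knowledge of every layer and weakly raises the depth. A rise in $r$ or a fall in $h$ has the same effects. If $M=\infty$ and $t_c\le1$, at most one layer is added.*

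*(b) In the quadratic model, the span is always U-shaped in $r$ and in $h$ if and only if $\omega\in[\omega_1,\omega_2]\cup[\omega_3,\infty)$.*

### 6.3 Comparison and Cross-Layer Implications

Say that a deployment *initially contracts* the span if the span is below $S(t_c)$ at all capabilities just above the adoption threshold. XHCX describe such a contraction for each deployment. A single firm essentially never displays all of them.

**Corollary 1.** *Fix any $c$ and $M$. Among the $t_c$ with $x_0(t_c)>0$, there are at most countably many at which worker-level automation and expert-level augmentation both initially contract the span. With quadratic wages and $M=1$ there are none.*

## 7. Conclusion and Managerial Implications

### 7.1 Summary of Key Findings

**Table 1.** Exact ranges of $\omega=2w/k$ in which the predictions of XHCX always hold when depth is chosen freely.

| Deployment | Skill prediction | Holds for | Span is U-shaped for |
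|---|---|---|---|
| Worker automation | Upskilling | all $\omega$, and every $c$ | $\omega\ge\omega_3$ |
| Worker augmentation | Deskilling | $\omega\ge1$ | $\omega\ge1$ |
| Expert automation | Deskilling | $\omega\ge1$ | $\omega\ge1$ |
| Expert augmentation | Deskilling | all $\omega$, and every $c$ | $\omega\in[\omega_1,\omega_2]\cup[\omega_3,\infty)$ |

### 7.2 Managerial Implications

The condition $\omega\ge1$ says that a top expert earns at most twice the base wage. Such firms can rely on the two-layer predictions. With steeper pay, it matters whose time GenAI saves. A tool that speeds up all experts lowers hiring requirements, while one that relieves only the first supervisory layer can raise them.

### 7.3 Limitations and Future Research

We do not have a necessary and sufficient condition on general wage schedules for deskilling under (1). Proposition 5(b) is a sufficient condition for one of the two deployments. Other routing rules or definitions of the span may give other thresholds. Labor-market equilibrium is not treated.

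## Appendix A. Endogenous Expert Knowledge Level

Let the firm choose $L\le M<\infty$ and $x_0<\dots<x_L\le1$ to maximize

$$x_L-c(x_0)-\theta\sum_{l=1}^L(1-x_{l-1})c(x_l).$$

XHCX study this objective with $L=1$ and show that $x_L=1$ when $k$ is small enough. The next result covers the case $x_L<1$.

**Proposition 7.** *(a) For every $c$, worker-level automation weakly raises entry-level knowledge.*

*(b) Let $c(x)=w+kx^2/2$, and let $\mathbf x$ be optimal at $\theta$ with $L\ge1$ and $x_L<1$. For all $\theta'<\theta$ close enough to $\theta$, every optimum $\mathbf x'$ at $\theta'$ with the same $L$ has $x_l'>x_l$ for $l=0,\dots,L$.*

For $M=1$, both forms of augmentation simply lower $\theta$, and the firm keeps its expert layer. Weak augmentation therefore upskills whenever experts have incomplete knowledge. So the assumption of complete top-layer knowledge cannot be dropped from Propositions 4(a) and 6(a).

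This case does occur. Take $M=1$, $k=5$, $w=0.01$ and $\theta=1/2$. The organization $(0,0.4)$ earns $0.185$. A firm without experts earns at most $0.09$, and $x_1=1$ yields a loss.

## Appendix B. Proofs of Statements

Throughout, $t=t_c$. We write $\vee$ and $\wedge$ for the componentwise maximum and minimum.

**Proof of Lemma 1.** The feasible set is compact in the product topology and $K_\theta$ is lower semicontinuous. So the minimizers form a nonempty compact set.

Each term $(1-x_{l-1})c(x_l)$ is submodular, so
$$E(\mathbf x\vee\mathbf x')+E(\mathbf x\wedge\mathbf x')\le E(\mathbf x)+E(\mathbf x').$$
Let $\mathbf x$ and $\mathbf x'$ be optimal at $(\theta,r)\le(\theta',r')$, respectively. We also have
$$\frac{c(x_0\wedge x_0')}{\theta}+\frac{c(x_0\vee x_0')}{\theta'}\le\frac{c(x_0)}{\theta}+\frac{c(x_0')}{\theta'}.$$
The meet is feasible at $r$ and the join at $r'$. Adding the inequalities shows that the join is optimal at $(\theta',r')$.

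With equal parameters, it follows that a minimizer maximizing $\sum 2^{-l}x_l$ is the greatest one. Monotonicity follows from the general case. ∎

**Proof of Lemma 2.** As $\theta$ rises, $1/S=\theta$ while $x_0=0$. Next $x_0$ increases continuously from $0$ to $1$ with $c'(x_0)=\theta c(1)$, so $1/S=(1-x_0)c'(x_0)/c(1)$. After that $1/S=0$. This continuous function is quasi-concave exactly when its middle piece is. ∎

### Preliminaries for $M=\infty$

An *optimal ladder from $x$* minimizes $E$ subject to $x_0=x$. Let $G(x)$ be its value. The function $G$ is nonincreasing: to start from a higher point, discard the entries below that point.

For $x<1$ we have $E(x,x_1,\dots)=(1-x)K_{1/(1-x)}(x_1,x_2,\dots)$. A choice $x_1\le x$ would cost more than $G(x_1)\ge G(x)$. Hence optimal ladders increase strictly until they reach $1$, and:

**(R)** $(x,x_1,\dots)$ is an optimal ladder if and only if $(x_1,x_2,\dots)$ is an optimal organization at $\theta=1/(1-x)$.

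Thus $G(x)=\min_{y\in[0,1]}\{(1-x)c(y)+G(y)\}$, with greatest minimizer $\varphi(x)=x_0(1/(1-x))$. The function $G$ is Lipschitz, and $G'=-c\circ\varphi$ almost everywhere.

In the quadratic model we divide costs by $k/2$. Then $c(x)=\omega+x^2$ and $c(1)=2b$. The wage elasticity $\varepsilon(x)=2x^2/c(x)$ is increasing and below $2$.

**Lemma 3.** *In the quadratic model:*

*(i) Optimal ladders have finite depth $L$, and for $1\le l<L$,*
$$2x_l(1-x_{l-1})=c(x_{l+1}),\qquad x_l^2\ge\omega+2x_{l-1}x_l. \tag{2}$$

*(ii) An optimal organization with $L\ge1$ also satisfies*
$$2x_0=\theta c(x_1),\qquad x_1^2\ge2x_0-x_0^2. \tag{3}$$

*(iii) If $\mathbf x,\mathbf x'$ are any optima at $\theta<\theta'$, then $x_l\le x_l'$ for all $l$, strictly when $x_l<1$.*

*(iv) In an optimal ladder, or in an optimum of (1) with $\kappa<t$, $x_j\ge1-b$ implies $x_{j+1}=1$.*

*Proof.* (i) The equality is the first-order condition for $x_l<1$. It gives $1-x_{l-1}>\omega/2$, so finite cost implies finite depth. Deleting layer $l$ cannot help, so $(1-x_{l-1})c(x_l)\le(x_l-x_{l-1})c(x_{l+1})$. Substituting the equality gives the inequality.

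(ii) The equality is the first-order condition for $x_0$. Comparing with the organization $(x_1,x_2,\dots)$ gives $c(x_0)+\theta(1-x_0)c(x_1)\le c(x_1)$. Substitute again.

(iii) Adding the optimality inequalities for $c/\theta+G$ and $c/\theta'+G$ gives $x_0\le x_0'$. If $x_0=x_0'<1$, then $\mathbf x'$ is optimal at both $\theta$ and $\theta'$, contradicting (3). Now use (R) and induction.

(iv) The benchmark is the case $T(x)=t(1-x)$. The excess cost over choosing $x_{j+1}=1$ is
$$\sum_{l>j}\big[2b\,T(x_l)-T(x_{l-1})(1-x_l^2)\big].$$
The function $T$ is concave, $T(1)=0$, and $1-x_{l-1}\le b$. Hence $T(x_l)\ge T(x_{l-1})(1-x_l)/b$. Each summand is therefore at least $T(x_{l-1})(1-x_l)^2$, which is positive if $x_l<1$. ∎

### Proof of Proposition 1

Write $n=1/S$. For $\theta<\theta_0$, the best organization of depth at most one has
$$x_0=b\theta,\qquad K_\theta=\omega+2b\theta-b^2\theta^2,\qquad n=x_0(1-x_0)/b. \tag{4}$$
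If $\omega\ge1$, Lemma 3(iv) shows that it is optimal, and all claims follow. Assume now that $\omega<1$, so that $1/2<b<1$.

*Step 1: Depth two.* Consider $(x,y,1)$ and put $u=1-x$. Its first-order conditions say that $y\in(b,1)$ and
$$u=b/y,\qquad\theta=\Theta(y):=\frac{2(y-b)}{y\,c(y)}.$$
Since $2b(y-b)\le y^2/2<y^3$, we have $\Theta<\theta_0$. Also $E=2bu-u(1-y)^2$ and $b\theta-x=\theta(1-y^2)/2$. The cost of this organization minus the cost in (4) is therefore
$$(x-b\theta)^2-\theta u(1-y)^2=\theta(1-y)^2\Big[\frac{\theta(1+y)^2}{4}-u\Big]. \tag{5}$$
The bracket has the sign of
$$D(y)=y(1+y)^2-b(1+y)(3y-1)-4b^2.$$

For $y>1/2$, $D$ decreases in $b$ and vanishes at $b=(1+y)\beta$. Here $\beta\in(1/4,1/3)$ is the increasing function of $y$ defined by $y=\beta(4\beta-1)/(1-3\beta)$. Hence there is $\bar y\in(b,1]$ with $D<0$ on $(b,\bar y)$ and $D>0$ on $(\bar y,1]$. We have $\bar y<1$ exactly when $\omega<\sqrt5-2$, and then $\bar y$ increases in $\omega$.

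The elasticity of $\Theta$ is $u/x-\varepsilon(y)$. For $y<\bar y$, (5) is negative and $\theta=2x/c(y)$, so
$$\frac ux>\frac{(1+y)^2}{2c(y)}>\varepsilon(y).$$
Thus $\Theta$ increases strictly on $(b,\bar y]$, from $0$ to $\theta_1:=\Theta(\bar y)$.

Every optimum at $\theta<\theta_1$ therefore has depth at least two, and depth two is optimal only if $\theta\le\theta_1$. By (R), the last three entries of a deeper optimum form an optimum of depth two. By Lemma 3(iii), deeper optima also require $\theta\le\theta_1$.

Along the depth-two family, $n=\Theta(y)(u+1-y)$ has elasticity
$$m(y)=\frac{b}{y-b}-\varepsilon(y)-1-\frac{2y-1}{b/y+1-y}.$$
This is strictly decreasing in $y$ and positive near $b$. Moreover, $m(1)=b/(1-b)-(2+b)/b$ is nonnegative exactly when $2b^2+b\ge2$, that is, when $\omega\ge\omega_3$.

We next locate $\theta_1$. If $\bar y=1$, then $b\theta_1=1-b<1/2$ and $\theta_1<1$. If $\bar y<1$, the bracket in (5) vanishes at $\bar y$. With $\beta$ evaluated at $\bar y$,
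$$\theta_1=\frac{4b}{\bar y(1+\bar y)^2},\qquad b=\frac{\beta(1-2\beta)^2}{1-3\beta},\qquad b\theta_1=\frac{4\beta(1-3\beta)}{4\beta-1}.$$
So $b\theta_1$, and hence $\theta_1$, decreases strictly in $\omega$. The equation $b\theta_1=1/2$ gives $\beta=(1+\sqrt7)/12$ and $\omega=\omega_2$. The equation $\theta_1=1$ gives $4b=\bar y(1+\bar y)^2$, and then $\Theta(\bar y)=1$ gives $\bar y=\eta$ and $\omega=\omega_1$. Thus
$$b\theta_1<\tfrac12\iff\omega>\omega_2,\qquad\qquad\theta_1>1\iff\omega<\omega_1. \tag{6}$$

*Step 2: Deeper ladders.* Write an optimal ladder of depth $L\ge3$ as $(z_L,\dots,z_1,z_0)$, with $z_0=1$, and suppose that $z_L>0$. Put $(v,x,y)=(z_3,z_2,z_1)$ and $u=1-x$.

By (R), $(x,y,1)$ is optimal at $\theta'=1/(1-v)>1$. Since $y=b/u>1/(2u)$, equations (5) and (3) give
$$\theta'<\frac{16u^3}{(2u+1)^2},\qquad\theta'<8xu^2.$$
The first bound increases in $u$ and equals $2000/2023$ at $u=5/7$. So $x<2/7$. Since $y^2<2x$, also $y<4/5$. There are two cases.

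- If $x\le1/4$, the second bound gives $\theta'<9/8$, and $1-2x/u\ge1/3$.
- If $x>1/4$, the first bound gives $\theta'<27/25$, and $1-2x/u>1/5$.

As $(1-v)/v=1/(\theta'-1)$, both cases give
$$v<\frac19,\qquad\frac{1-v}{v}\Big(1-\frac{2x}{u}\Big)>\frac52. \tag{7}$$
By (2), $z_{j+1}\le z_j/2$ for $j\ge1$, so $z_j<1/18$ for $j\ge4$.

The recursion $1-z_{j+1}=c(z_{j-1})/(2z_j)$ expresses each $z_j$ as a rational function of $y$. Its elasticities $e_j=d\log z_j/d\log y$ satisfy $e_0=0$, $e_1=1$ and
$$e_{j+1}=\frac{1-z_{j+1}}{z_{j+1}}\big(e_j-\varepsilon(z_{j-1})e_{j-1}\big).$$
We claim that $e_{j+1}>\frac52e_j$ for $j\ge1$. For $j=1$ this says $u/x>5/2$. For $j=2$ it follows from (7). For $j\ge3$, induction shows that the ratio exceeds $17(1-\frac45)$.

Consequently $\Theta_L(y):=2z_L/c(z_{L-1})$ has elasticity greater than $e_L/5>0$.

Next let $\nu=\sum_{j=1}^L(1-z_j)$, so that $\nu>\frac15+\frac57+\frac89>\frac95$. Let $A_i=\sum_{j=1}^iz_j(2/5)^{i-j}$. Then
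$$A_3<\tfrac19+\tfrac4{35}+\tfrac{16}{125}<\tfrac9{25},\qquad A_{i+1}<\tfrac1{18}+\tfrac25A_i\quad(i\ge3),$$
so $A_L<9/25$. The elasticity of $\nu$ is
$$-\frac{\sum_jz_je_j}{\nu}\ge-\frac{e_LA_L}{\nu}>-\frac{e_L}{5}.$$
Hence both $\Theta_L$ and $n=\Theta_L\nu$ have positive derivative in $y$ at every such ladder.

*Step 3: Maximal depth.* By (R), depth three or more requires $\theta_1>1$. Conversely, if $\theta_1>1$, then $x_0\le b\theta$ gives $1/(1-x_0)<\theta_1$ for small $\theta$, so the depth is at least three. By (6), this happens exactly when $\omega<\omega_1$.

Take an optimum of depth $L\ge3$. Applying (3) to its tails gives $z_{j+1}\le z_j^2$. With $z_2<1/2$ and (2),
$$\omega<z_{L-1}^2<2^{-2^{L-2}}.$$
So the maximal depth $\Lambda$ is finite and satisfies the stated upper bound.

For small $\theta$, the depth is $\Lambda$ by Lemma 3(iii), and $x_0\le\sqrt\omega/2$. Inserting a layer at $\sqrt\omega<x_1$ cannot help, so
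$$2\omega(1-x_0)\ge(\sqrt\omega-x_0)\,c(x_1).$$
This gives $(x_1/2)^2\le\sqrt\omega$. By (2), $z_j/2>(z_{j-1}/2)^2$ for $1\le j<\Lambda$, so $x_1/2\ge2^{-2^{\Lambda-1}}$. These two inequalities give the lower bound.

*Step 4: Thresholds.* Let $J_L$ be the set of $\theta$ at which some optimum has depth $L$. By Lemma 3(iii), these sets are ordered intervals that overlap only at endpoints. For $L\ge2$, let $Z_L$ be the set of values $y=z_1$ in those optima. Put $\Theta_2=\Theta$.

We show by induction that $Z_L$ is an interval, mapped strictly increasingly onto $J_L$ by $\Theta_L$. Step 1 gives this for $L=2$. By (R), the optimal ladders of depth $L+1$ with $z_{L+1}>0$ correspond to the interval $\{y\in Z_L:\Theta_L(y)>1\}$. Step 2 shows that $\Theta_{L+1}$ increases strictly there. The set $Z_{L+1}$ is the preimage of $J_{L+1}$ in that interval, which completes the induction.

The interval $J_\Lambda$ contains all small $\theta$, and $Z_{L+1}\subset Z_L$. So every $J_L$ has positive length, and (a) follows.

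*Step 5: Peaks.* By Lemma 3(iii), the right limit of the optima at a threshold is the greatest optimum there. So $S$ is right-continuous.

For $L\ge3$, Step 2 shows that $S$ decreases strictly on $(\theta_L,\theta_{L-1})$. At $\theta_{L-1}$ it jumps up: no knowledge level falls, and one moves from below $4/5$ to $1$. Likewise $S$ jumps up at $\theta_1$ if $\bar y<1$. It is continuous there if $\bar y=1$.

On $(\theta_2,\theta_1)$, $S$ has no peak, because $m$ is decreasing. We claim that $S$ decreases just to the right of $\theta_2$ when $\Lambda\ge3$. If $(v,x,y,1)$ is optimal at $\theta$, then (3) gives $2v-v^2\le x^2<4/49$. So $v<0.042$ and
$$\frac1\theta=\frac{c(x)}{2v}\ge1-\frac v2+\frac{\omega}{2v}>0.979+11\omega.$$
On the other hand,
$$\frac1{\Theta(5b/4)}=\frac52\Big(\omega+\frac{25}{64}(1+\omega)^2\Big)<0.977+6\omega.$$
Hence the depth-two optimum at $\theta_2$ has $y<5b/4<0.65$. There $m(y)>4-2-1-0.3>0$, which proves the claim. So the peaks in $(0,\theta_1)$ are exactly $\theta_2,\dots,\theta_{\Lambda-1}$.

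By (4), $S$ has no peak in $(\theta_1,\theta_0)$. It remains to examine $\theta_1$, using (6).

- If $\omega\le\omega_2$, then $S$ increases to the right of $\theta_1$, so $\theta_1$ is not a peak.
- If $\omega_2<\omega<\omega_3$, then $S$ decreases just to the right of $\theta_1$. It either jumps up at $\theta_1$ or increases just before it, since $m(1)<0$. So $\theta_1$ is a peak.
- If $\omega\ge\omega_3$, then $\bar y=1$ and $m>0$ on $(b,1)$. So $S$ decreases up to $1/(2b)$ and increases afterward.

This proves (b), and the same description of $S$ proves (c). ∎

### Proofs of the deployment results

**Proof of Proposition 2.** The firm minimizes $aK_{t/a}$ subject to $x_0\ge r$. Adoption, a rise in $r$ and a fall in $h$ each raise $t/a$ and weakly raise the floor. Apply Lemma 1. The headcounts are $a$ and $t(1-x_{l-1})$. ∎

**Proof of Proposition 3.** *Sufficiency.* In the quadratic model with $\omega\ge\omega_1$, (R), (4) and (6) give $\varphi(x)=\min\{1,b/(1-x)\}$. The number of experts above workers who know $x$ is then $t\nu(x)$, where
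$$\nu(x)=u+(1-b/u)^+,\qquad u=1-x.$$

Let $\omega\ge\omega_3$. The derivative of $c+\theta G$ has the sign of $2x/c(\varphi(x))-\theta$. The ratio equals $\Theta(\varphi(x))$ for $x<1-b$ and $x/b$ afterward, so it is strictly increasing. Hence $x_0=\max\{r,x_0(t/a)\}$, and the span is
$$s=\max\Big\{S(t/a),\ \frac{a}{t\,\nu(r)}\Big\}.$$

The first term is U-shaped in $r$ and in $h$. The second increases in $h$. It also increases in $r$: the ratio $a/(1-r)$ increases in $r$, and $\nu/u=1+(u-b)^+/u^2$ is nondecreasing in $u\le1<2b$. A maximum of quasi-convex functions is quasi-convex.

The same argument, with Lemma 2 and $\nu(x)=1-x$, proves (a).

*Necessity.* Suppose first that $S$ has a peak. Take $t$ just below it. For small $r$ the floor is slack and the firm adopts. Its span $S(t/a)$ passes through the peak.

It remains to treat $\omega\in[\omega_1,\omega_2]$, where $b<0.529$ and $\theta_1\le1$. Take $\sigma$ close to $1$, and set $r^*=1-b$ and $t=(1-\sigma r^*)/(2b)$. Then $t\downarrow1/2$ as $\sigma\uparrow1$. We compare three capabilities.

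- At $r=r^*$ we have $t/a=1/(2b)$. By Lemma 3(iv) and (4), the unique optimum has $x_0=1/2$ and $s=4b$.
- For $r$ slightly below $r^*$, continuity keeps the optimal $x_0$ near $1/2>1-b$. So $x_0=bt/a<1/2$ and $s>4b$.
- For small $r$, the floor is slack and $1/2<t/a<0.51$. So $x_0<0.27$, $\nu(x_0)>1$ and $s<2<4b$.

The span thus rises and later falls. We must check adoption at and near $r^*$. The cost at $r^*$ is $2bt(\omega+3/4)$. The benchmark costs at least
$$(1-t)\omega+t\min K_1=\omega+t(2b-b^2).$$
As $t\to1/2$, this bound minus the cost at $r^*$ tends to $\omega(1-5b/4)>0$. ∎

The next lemma supplies counterexamples for Propositions 4 and 5.

**Lemma 4.** *In the quadratic model with $\omega<1$, for each of the two deployments described by (1), there are parameters at which the span is not U-shaped in $r$. For expert-level automation there are also parameters at which $x_0$ exceeds its benchmark value and varies with $r$.*

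*Proof.* Fix $t\in(\theta_2,\theta_1)$, with unique benchmark optimum $(x,y,1)$, and put $u=1-x$. Let $\kappa=(1-\delta)t$. The cost (1) equals $K_t-\delta tP$, where
$$P=\sum_{l\ge1}(\rho-x_{l-1})^+c(x_l).$$
The firm adopts whenever $\rho>x$ at the benchmark.

The cost lies between $(1-\delta)K_t$ and $K_t$, so its minimizers converge to $(x,y,1)$ as $\delta\to0$. Since $y>1-b$, Lemma 3(iv) shows that they have depth two for small $\delta$.

The Hessian $H$ of $K_t$ in $(x_0,x_1)$ has determinant $4t(u-x\varepsilon(y))$, which is positive by Step 1 above. Its inverse is
$$H^{-1}=\frac{2}{\det H}\begin{pmatrix}tu&ty\\ty&1\end{pmatrix}.$$
Let a dot denote $d/d\delta$ at $\delta=0$, and let $n$ be the expert headcount. If $\rho\notin\{x,y\}$, the implicit function theorem gives
$$\begin{pmatrix}\dot x_0\\ \dot x_1\end{pmatrix}=tH^{-1}\nabla P,\qquad\dot n=-t\big[\dot x_0+\dot x_1+(\rho-x)^++(\rho-y)^+\big].$$

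For expert-level automation with $x<r<y$, we have $\nabla P=(-c(y),\,2y(r-x))$. So $\dot n$ decreases strictly in $r$. As $r$ crosses $y$, $\nabla P$ jumps by $(0,-2b)$, so $\dot n$ jumps up.

For worker-level augmentation with $\rho<y$, we have $\nabla P=r(-c(y),\,2yu)$. Using $tc(y)=2x$,
$$H^{-1}\nabla P=\frac{2r}{\det H}\big(tu(y^2-\omega),\ 2y(u-x)\big).$$
Both entries are positive, by (2) and $u>b>1/2$. So $\dot n$ again decreases strictly in $r$. When $\rho$ crosses $y$, we have $1-r=(1-y)/u$, and $\nabla P$ jumps by $2b(1-r,-1)$. The jump in $\dot x_0+\dot x_1$ has the sign of
$$t(u+y)(1-r)-ty-1<t(1-y)-1<0,$$
since $t<2$ and $y>1/2$. So $\dot n$ jumps up here too.

In both cases there are $r_1<r_2<r_3$ with $\dot n(r_2)<\min\{\dot n(r_1),\dot n(r_3)\}$. For small $\delta$, the span at $r_2$ exceeds the spans at $r_1$ and $r_3$.

Finally, under expert-level automation with $x<r<y$, $\dot x_0$ is a positive constant times $2y^2(r-x)-uc(y)$. So it varies with $r$. Using $u=b/y$, it is positive for $r$ near $y$ if
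$$b(y^2-\omega)>2y^3(1-y). \tag{8}$$
We choose $t=\Theta(y)$ so that (8) holds.

If $\omega\ge0.35$, then $\bar y=1$, and any $y$ near $1$ works. Otherwise take $y=0.65+\omega$, so that $b=(y+0.35)/2$. Then
$$D(y)=0.0525-y(0.5y^2+0.525y-0.45)<0,$$
so $y<\bar y$. Also $y>5b/4$. By Step 5, $\Theta(y)\in(\theta_2,\theta_1)$. Lastly,
$$b(y^2-\omega)>\frac{0.65^2}{2}>\frac{27}{128}=\max_{z\in[0,1]}2z^3(1-z),$$
which gives (8). ∎

**Proof of Proposition 4.** (a) In both cases the depth is at most one, using Lemma 3(iv) when $\omega\ge1$. The cost (1) is then $K_\theta$ with $\theta=t-r(t-\kappa)$. Apply Lemma 1.

(b) Let $x^*=x_0(t)$. Lemma 3(iv) gives $x^*<1-b$, so the bound on $r$ is positive.

For $x<1-b$, the ladder $(x,b/(1-x),1)$ is strictly cheaper than $(x,1)$. So every optimal ladder from $x$ has $x_1<1$, and (2) gives
$$(1-x)c(x_1)=\tfrac12c(x_2)\,(x_1+\omega/x_1),\qquad x_1\ge\sqrt\omega.$$
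By (R) and Lemma 3(iii), $B$ increases strictly on $[0,1-b)$, whichever optimal ladders are used to define it.

Put $\lambda=1-r(1-\kappa/t)\in(1-r,1)$ and $\pi(x)=1-\lambda(1-x)$. Then $T(x_0)=t(1-\pi(x_0))$ and $\pi(x_0)\le\rho$.

Every optimum of (1) with $x_0<1$ has $x_1>\rho$. Otherwise $T(x_0)-T(x_1)\le rT(x_0)$, and deleting layer 1 would change the cost by at most $T(x_0)[rc(1)-c(0)]<0$.

Hence, at an optimum, (1) equals $c(x_0)+tE(\pi(x_0),x_1,\dots)$. For any $x_0$ and any ladder from $\pi(x_0)$, it is at most this expression. So the optimal $x_0$ minimizes $c(x)+tG(\pi(x))$, and its experts form an optimal ladder from $\pi(x_0)$.

Relative to the benchmark objective $c+tG$, the saving is $t$ times
$$G(x)-G(\pi(x))=\int_\lambda^1B\big(1-\mu(1-x)\big)\frac{d\mu}{\mu}.$$
The bound on $r$ gives $\pi(x^*)<1-b$, so the saving increases strictly on $[0,x^*]$. Thus $x_0\ge x^*$. If $x_0=x^*$, the two first-order conditions would give
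$$tB(x^*)=2x^*(1-x^*)=tB(\pi(x^*)),$$
which contradicts strict monotonicity.

(c) For $\omega\ge1$, use (a) and Proposition 1. For $\omega<1$, use Lemma 4. ∎

**Proof of Proposition 5.** (a) For $M=1$, the cost is
$$\min\{K_t,\ K_\kappa+(t-\kappa)(1-r)c(1)\}.$$
Adoption means that the second expression has the smaller minimum. So $x_0=x_0(\kappa)\le x_0(t)$, and
$$n=\kappa\big(1-x_0(\kappa)\big)+(t-\kappa)(1-r). \tag{9}$$

(b) Let $G_T(x)$ be the least expert wage bill in (1) given $x_0=x$. It suffices to show that $G_T-tG$ is nondecreasing, because then no minimizer of $c+G_T$ exceeds the greatest minimizer of $c+tG$.

Define the Lipschitz functions $V_0=tG$ and
$$V_{j+1}(x)=\min_{y\in[0,1]}\{T(x)c(y)+V_j(y)\}.$$
By the argument for (R), $G_T$ is a fixed point of this recursion. Since $G_T\le V_0$, we have $G_T\le V_j$. Following a minimizing sequence $(x,x_1,\dots)$ for $j$ steps gives $V_j(x)\le G_T(x)+tG(x_j)$, and $x_j\to1$. So $V_j\to G_T$.

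Suppose that $V_j-tG$ is nondecreasing. For $x<1$, define $\tilde x\ge x$ by $t(1-\tilde x)=T(x)$. Every minimizer $y$ in the definition of $V_{j+1}(x)$ then satisfies $y\le\varphi(\tilde x)$. Concavity gives $-T'(x)\le T(x)/(1-x)$. So, almost everywhere,
$$-V_{j+1}'(x)=-T'(x)c(y)\le\frac{tB(\tilde x)}{1-x}\le\frac{tB(x)}{1-x}=-tG'(x).$$
Thus $V_{j+1}-tG$ is nondecreasing. Induction and passage to the limit prove (b).

(c) For $\omega\ge1$, Lemma 3(iv) reduces the problem to (a), with $x_0=b\kappa<bt$. Then (9) is linear in $r$ and concave in $h$, so the span is U-shaped in both. For $\omega<1$, Lemma 4 refutes all three statements. ∎

**Proof of Proposition 6.** The firm chooses $\mathbf x(\theta)$, so the monotonicity claims follow from Lemma 1. If $M=\infty$, (R) shows that its expert layers form $\mathbf x(\theta')$ with $\theta'=1/(1-x_0(\theta))\ge1$. For $t\le1$ this gives $x_{l+1}(\theta)\ge x_l(t)$, so at most one layer is added.

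The span is $S((1-r+h)t)$. With $t$ near $\theta_0$ and $h$ small, varying $r$ traces $S$ over any given compact subinterval of $(0,\theta_0)$. Part (b) therefore follows from Proposition 1(c). ∎

**Proof of Corollary 1.** For $r<x_0(t)$, the span under worker-level automation is $S(t/a)$, with $t/a>t$. Under expert-level augmentation it is $S(\theta)$, with $\theta<t$. If both initially contract the span, then $t$ is a peak of $S$.

Each peak is the unique maximizer on some interval with rational endpoints, so there are at most countably many. By (4), there are none when wages are quadratic and $M=1$. ∎

**Proof of Proposition 7.** (a) After optimizing over the experts, profit is $U(x_0)-a\,c(x_0)$, where $U$ does not depend on GenAI. Let $x_0$ be optimal before adoption and $x_0'$ after. If $x_0'<x_0$, both choices are feasible in both problems. Adding the optimality inequalities gives $(1-a)(c(x_0)-c(x_0'))\le0$, a contradiction.

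(b) Put $q_l=\theta c(x_l)$ for $1\le l\le L$ and $q_{L+1}=1$. Define $q_l'$ likewise from $\theta'$ and $\mathbf x'$. Let $g=c'/c$, which decreases strictly for $x>\sqrt\omega$, that is, where $c>2w$. The first-order conditions are
$$c'(x_0)=q_1,\qquad(1-x_{l-1})\,q_l\,g(x_l)=q_{l+1}\quad\text{if }x_l<1.$$

As in Lemma 3, comparing with the deletion of layer $l\ge1$ gives $x_l^2\ge\omega+2x_{l-1}x_l$ whenever $x_l<1$, now including $l=L$. Also $x_0\ge\theta w/k$. The same bounds hold for $\mathbf x'$, so all expert wages exceed $2w$ by a margin that is uniform for $\theta'$ near $\theta$. Hence, for $\theta'$ close enough to $\theta$, all $q_l'/\theta$ and $q_l/\theta'$ lie in $(2w,c(1))$.

Let $f(q)=c^{-1}(q/\theta)$ and $\tilde f(q)=c^{-1}(q/\theta')$. On the relevant range $\tilde f-f$ is positive. It is strictly increasing, because its derivative is $[1/g(\tilde f)-1/g(f)]/q$. Profit at $\theta$ is
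$$-c(x_0)+x_0q_1-\sum_{l=1}^Lq_l+\sum_{l=1}^Lf(q_l)\,q_{l+1},$$
and profit at $\theta'$ is the same expression with $\tilde f$.

Assign the join of $(x_0,\mathbf q)$ and $(x_0',\mathbf q')$ to $\theta'$, and their meet to $\theta$. By optimality, total profit cannot rise. This remains true if a resulting sequence is not increasing, since a layer that knows no more than the one below can be deleted without loss.

The total of the terms $-c(x_0)+x_0q_1-\sum q_l$ does not fall. The total of the $l$th terms of the last sum changes by
$$\begin{cases}\big(\tilde f(q_l')-f(q_l)\big)(q_{l+1}-q_{l+1}')^+&\text{if }q_l\le q_l',\\[2pt] \big(\tilde f(q_l)-\tilde f(q_l')\big)q_{l+1}'-\big(f(q_l)-f(q_l')\big)q_{l+1}&\text{if }q_l>q_l',\ q_{l+1}\le q_{l+1}',\\[2pt] (\tilde f-f)(q_l)\,q_{l+1}-(\tilde f-f)(q_l')\,q_{l+1}'&\text{if }q_l>q_l',\ q_{l+1}>q_{l+1}'.\end{cases}$$
The first expression is nonnegative and the other two are positive. So $q_l\le q_l'$ for all $l$. This gives $x_l<x_l'$ for $l\ge1$, and $x_0\le x_0'$.

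Suppose that $x_0=x_0'$. Then $q_1=q_1'$, so $x_1'<1$. The first-order condition gives $q_2'=(1-x_0)q_1g(x_1')<q_2$, a contradiction. ∎
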